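\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cPM}{\mathcal{PM}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Two-Phase Navier-Stokes Equations]
{A Direct Proof of Stability and Convergence\\ for the Two-Phase
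Navier-Stokes Equations\\ with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A new proof is given for the theorem of K\"ohne, Pr\"uss and Wilke on two-phase
flows with surface tension in a bounded domain: spherical equilibria are stable
in the $L_p$ phase manifold, nearby solutions converge exponentially, and each
solution without singularities is global and tends to an equilibrium. Stability
is derived from one inequality, which bounds the distance to the equilibria by
the energy dissipated in a time step. No spectral analysis of the linearized
flow, no parametrization of the phase manifold and no time-weighted spaces are
needed. The local theory is deduced from the case of a flat interface, the
pressure being controlled by Ehrling's lemma.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
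This paper deals with the long-time behaviour of a drop of a viscous
incompressible fluid which is immersed in a second such fluid. The container is
a bounded domain $\Omega\subset\R^n$, $n\ge2$, with $\partial\Omega\in C^3$. At
time $t$ the drop occupies a domain $\Omega_1(t)\Subset\Omega$ with boundary
$\Gamma(t)$, and the other fluid occupies
$\Omega_2(t)=\Omega\setminus\overline{\Omega_1(t)}$. Both phases are assumed to
be connected, so $\Gamma(t)$ is connected as well. The velocity $u$, the
pressure $\pi$ and the interface obey
\begin{equation}\label{NS}
\begin{aligned}
\rho(\partial_tu+(u|\nabla)u)-\mu\Delta u+\nabla\pi=0,\quad \dv u&=0
 &&\text{in }\Omega\setminus\Gamma(t),\\
-\jump{2\mu E(u)-\pi I}\nu_\Gamma=\sigma H_\Gamma\nu_\Gamma,\quad \jump u&=0
 &&\text{on }\Gamma(t),\\
V_\Gamma&=(u|\nu_\Gamma)&&\text{on }\Gamma(t),\\
u&=0&&\text{on }\partial\Omega,\\
u(0)=u_0,\quad \Gamma(0)&=\Gamma_0 .
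\end{aligned}
\end{equation}
Here $E(u)$ is the symmetric part of $\nabla u$, $\nu_\Gamma$ the outer normal
of $\Omega_1$, $V_\Gamma$ the normal velocity, and
$H_\Gamma=-\dv_\Gamma\nu_\Gamma$. The bracket $\jump{\cdot}$ is the trace from
$\Omega_2$ minus the trace from $\Omega_1$. The density $\rho>0$ and the
viscosity $\mu>0$ are constant in each phase, and $\sigma>0$ is a constant.

Local solutions of \eqref{NS} were first constructed in Lagrangian coordinates;
cf.\ \cite{De94}. K\"ohne, Pr\"uss and Wilke \cite[Theorems 6.3 and 7.1]{KPW}
proved for $p>n+2$ that spheres at rest are stable, that nearby solutions
converge exponentially to such an equilibrium, and that all solutions without
singularities converge. Their proof has four layers.
\begin{itemize}
\item Maximal regularity is transferred from a flat interface to $\Omega$ by
means of extra time regularity of the pressure, an $L_p$-theory of transmission
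problems, and a continuation argument.
\item The spectrum of the linearization at a sphere is analyzed.
\item The nonlinear phase manifold is parametrized, the solution is split into
two parts, and the generalized principle of linearized stability \cite{PSZ} is
adapted to the resulting nonlocal equation.
\item Compactness of orbits is obtained from well-posedness in time-weighted
spaces.
\end{itemize}
The later accounts \cite{PS16,SW} follow the same general plan. Denisova and
Solonnikov \cite{DS11} obtained stability in three dimensions, in H\"older
classes, from the decay of a generalized energy. For related results in Sobolev
spaces see \cite{DS18,SS,So14}.

We prove the two theorems of \cite{KPW} under the same hypotheses and in the
same norms; they are Theorems \ref{stability} and \ref{convergence} below. Let
$d$ be the distance of a state from the set of equilibria, and let $\Psi$ be the
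kinetic energy plus $\sigma$ times the isoperimetric deficit. Then
$0\le\Psi\le Cd^2$. A short compactness argument gives, for a fixed time step
$a$,
\begin{equation}\label{key0}
d(t+a)^2\le\tfrac12 d(t)^2+K\big(\Psi(t)-\Psi(t+a)\big).
\end{equation}
Hence $d^2+K\Psi$ decays geometrically. This replaces the second and the third
layer. In the first layer we work with solenoidal fields only, and the pressure
is estimated at each fixed time by Ehrling's lemma. Finally, we let the
reference surface move with a smooth approximation of the initial velocity. Then
the linear problem contains no transport term, and a plain contraction argument
gives an existence time which is uniform on bounded sets. This removes the
fourth layer.

As in \cite{KPW}, the starting point is the linear theorem of Pr\"uss and
Simonett for a flat interface. It is stated in Section \ref{sect-lin}, together
with three standard results on problems without free boundary. No result of
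\cite{KPW} is used. The analyticity of solutions, which is also shown in
\cite{KPW}, is not part of the two theorems and is not discussed here.

Several of our tools are borrowed. The divergence preserving variant of the
Hanzawa transform goes back to Beale \cite{Be84}. Compactness arguments for
pressure terms are familiar from the one-phase Stokes problem, cf.\ \cite{FS},
and so is the correction of the divergence after a cut-off. The proof of
\eqref{key0} combines the compactness-uniqueness method of control theory, cf.\
\cite{BLR}, with the use of integrable Jacobi fields as in Allard and Almgren
\cite{AA}. The last section follows \cite{KPW} in reducing convergence to
stability by a LaSalle argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a Fixed Interface}\label{sect-tr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout, $p>n+2$ and $s=1-1/p$. We write $H^1_{p,0}$ for zero boundary
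values, and the subscript $\sigma$ indicates solenoidal fields. Recall that
$C^\infty_{c,\sigma}$ is dense in $H^1_{p,0,\sigma}(\Omega)$, and that its
closure $L_{p,\sigma}$ in $L_p$ is the annihilator of the gradients; see
\cite[Chapter III]{Ga}.

\subsection{Interfaces and Solutions}
All interfaces are closed connected hypersurfaces which bound a domain
$\Omega_1\Subset\Omega$. Let $\Sigma$ be one of class $C^\infty$, with outer
normal $\nu$. If $|h|_\infty$ is less than the radius of a tubular neighbourhood
of $\Sigma$ in $\Omega$, we set $\Sigma_h=\{x+h(x)\nu(x):x\in\Sigma\}$ and
\[
\dist(\Sigma_h,\Sigma)=|h|_{W^{3-2/p}_p(\Sigma)}.
\]
Each interface of class $C^2$ has the form $\Sigma_h$ for some $\Sigma$; see
\cite[Chapter 2]{PS16}.

Suppose that a smooth diffeomorphism maps $\Sigma_h$ onto $\Sigma'_{h'}$. At
corresponding points the $2$-jet of $h'$ is a smooth function of the $2$-jet of
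$h$, affine in the second derivatives, and the correspondence $\Sigma\to\Sigma'$
is a $C^2$-diffeomorphism. Since $C^1$-functions and $C^1$-diffeomorphisms act
boundedly on $W^r_p$ for $0<r<1$, we have
\begin{equation}\label{change}
|h'|_{W^{2+r}_p(\Sigma')}\le C\big(1+|h|_{W^{2+r}_p(\Sigma)}\big),
\end{equation}
locally uniformly in $h\in C^2(\Sigma)$ and in the diffeomorphism. If the latter
is the identity and $\Sigma'=\Sigma_k$, then the function in question vanishes
at the $2$-jet of $k$. Hence, for $h$ near $k$,
\begin{equation}\label{change2}
\dist(\Sigma_h,\Sigma_k)\le C|h-k|_{W^{3-2/p}_p(\Sigma)}.
\end{equation}

An interface $\Gamma$ satisfies the \emph{ball condition} with radius $r$ if
each of its points is touched by a ball of radius $r$ in $\Omega_1$ and by one
in $\Omega_2$. Then $\Gamma$ has distance at least $r$ from $\partial\Omega$,
and near each point it is a graph over the tangential disc of radius $r/2$. We
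let $|\Gamma|_{W^{3-2/p}_p}$ be the supremum of the norms of these graph
functions.

\begin{remark}
In \cite{KPW} norms and distances of interfaces are expressed by a truncation of
the signed distance function $d_\Gamma$. In the $C^1$-coordinates
$(x,y)\mapsto x+h\nu+y\nu_\Gamma$, the $2$-jets of $d_\Gamma$ and of $h$ are
smooth functions of each other. As $W^{1-2/p}_p(\R^n)$ is an algebra, the above
reasoning shows that both conventions give the same bounded sets and equivalent
distances near a sphere.
\end{remark}

The \emph{phase manifold} $\cPM$ is the set of all pairs $(u,\Gamma)$ such that
\[
\Gamma\in W^{3-2/p}_p,\qquad
u\in W^{2-2/p}_p(\Omega\setminus\Gamma)^n\cap H^1_{p,0,\sigma}(\Omega),\qquad
\cP_\Gamma\jump{\mu E(u)}\nu_\Gamma=0,
\]
where $\cP_\Gamma$ is the tangential projection. A \emph{solution} is a triple
$(u,\pi,\Gamma)$ which satisfies \eqref{NS} almost everywhere and has, locally
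in time, the following regularity. The interface is $\Sigma_{h(t)}$ for some
$\Sigma$, with $h\in H^1_p(W^{1+s}_p)\cap L_p(W^{2+s}_p)$. The velocity is
continuous, $\nabla u$ is bounded, and $\partial_tu$, $\nabla^2u$, $\pi$,
$\nabla\pi$ belong to $L_p$ off the interface. This class contains the solutions
considered in \cite{KPW}. Pressures are always taken modulo functions of time.

\subsection{Function Spaces}
For $J=(0,a)$ with $a\le1$ we set
\begin{align*}
\XX(a)&=H^1_p(J;L_p(\Omega))\cap L_p(J;H^2_p(\Omega\setminus\Sigma)),\\
\HH(a)&=H^1_p(J;W^{1+s}_p(\Sigma))\cap L_p(J;W^{2+s}_p(\Sigma)),\\
\GG(a)&=W^{s/2}_p(J;L_p(\Sigma))\cap L_p(J;W^{s}_p(\Sigma)),
\end{align*}
and we use the same symbols for vector-valued functions. The norms of $\XX(a)$
and $\HH(a)$ include the norm of the initial value in
$W^{2-2/p}_p(\Omega\setminus\Sigma)$ and $W^{3-2/p}_p(\Sigma)$, respectively. In
$\GG(a)$ the Slobodeckij seminorm in time is computed on $(-1,a)$, the function
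being continued by its initial value. Further, $\YY(a)$ denotes the space of
functions $w$ which are H\"older continuous of order $1/2$ in time, and for
which $w,\nabla w$ are bounded and uniformly continuous in each phase.

Fix $0<\alpha<1-(n+2)/p$. By the standard embedding and trace theorems, see
\cite[Section II.3]{LSU} and \cite{PS16},
\[
\XX(a)\hookrightarrow C(\bar J;W^{2-2/p}_p)\cap C^{(1+\alpha)/2,1+\alpha},
\qquad \HH(a)\hookrightarrow C(\bar J;W^{3-2/p}_p),
\]
and the one-sided traces of $\nabla w$ are bounded from $\XX(a)$ to $\GG(a)$.
The constants do not depend on $a$: subtract a fixed extension of the initial
value, reflect at $t=a$, and continue by zero. In particular, the embedding
$\XX(a)\hookrightarrow\YY(a)$ is compact, and
\begin{equation}\label{small}
|w|_{\YY(a)}\le C|w(0)|_{W^{2-2/p}_p}+Ca^{\alpha/2}|w|_{\XX(a)}.
\end{equation}
Traces of functions in $\YY(a)$ belong to $\GG(a)$. In $\GG(a)$ and in
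$W^r_p(\Sigma)$, $r>0$, we have the product estimate
\begin{equation}\label{product}
|fg|\le C\big(|f|_\infty|g|+|f|\,|g|_\infty\big).
\end{equation}

The solution space $\EE(a)$ consists of all $z=(v,q,h)$ with
\begin{gather*}
v\in\XX(a)\cap L_p(J;H^1_{p,0,\sigma}(\Omega)),\qquad h\in\HH(a),\\
\nabla q\in L_p(J\times(\Omega\setminus\Sigma)),\qquad
\jump q\in L_p(J;W^s_p(\Sigma)).
\end{gather*}
We write $z(t)=(v(t),h(t))$. This is a continuous curve in
\[
Z=\big(W^{2-2/p}_p(\Omega\setminus\Sigma)^n\cap H^1_{p,0,\sigma}(\Omega)\big)
\times W^{3-2/p}_p(\Sigma).
\]
The data space is
\[
\FF(a)=L_p(J\times\Omega)^n\times\GG(a)\times L_p(J;W^s_p(\Sigma))
\times L_p(J;W^{1+s}_p(\Sigma)),
\]
where the second component of $g=(g_1,\dots,g_4)$ is a tangent field. The
subspaces ${}_0\EE(a)$ and ${}_0\FF(a)$ are defined by $z(0)=0$ and $g_2(0)=0$.

\subsection{The Transformation}
Fix an interface $\Gamma_*=\Sigma_{h_*}$ with $h_*\in W^{3-2/p}_p(\Sigma)$. Let
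$\Ext$ be a linear right inverse of the trace on $\Sigma$ which is bounded from
$W^r_p(\Sigma)$ to $W^{r+1/p}_p(\Omega)$ for all noninteger $r\in(0,3)$, and
whose values are supported in a fixed compact subset of $\Omega$. Let $\chi$ be
a cut-off function with $\chi(0)=1$ and $|\chi'|_\infty|h_*|_\infty<1$. The
Hanzawa map $x+y\nu\mapsto x+(y+\chi(y)h_*(x))\nu$ extends by the identity to a
$C^2$-diffeomorphism of $\bar\Omega$. Its difference from $\id+\Ext(h_*\nu)$
vanishes on $\Sigma$ and near $\partial\Omega$. Approximating this difference in
$C^1$, we find $\theta\in C^\infty_c(\Omega)^n$ with $\theta|_\Sigma=0$ such
that
\[
X=\id+\eta,\qquad \eta=\theta+\Ext(h\nu),
\]
is a diffeomorphism $X_*=\id+\eta_*$ for $h=h_*$. For
$b\in C^\infty_{c,\sigma}(\Omega)$ we put
\[
\Phi_t=\id+tb,\qquad \Theta=\Phi_t\circ X,\qquad
\Gamma(t)=\Theta(t,\Sigma)=\Phi_t(\Sigma_{h(t)}).
\]
We call $(\Sigma,h_*,\theta,b)$ a \emph{chart}. Let $A=\Theta'$ be the Jacobian
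matrix, and let $\kappa=\det\Phi_t'(X)\det(I+h\nabla_\Sigma\nu)$ on $\Sigma$.
From $A$ and $\kappa$ we form
\begin{equation}\label{coeff}
\begin{gathered}
P=A/\det A,\qquad B=A^{\sf T}P,\qquad (a^{ij})=(A^{\sf T}A)^{-1},\\
m=P^{-\sf T}\nu,\qquad N=m/|m|,\qquad \beta=\kappa/|m|,
\end{gathered}
\end{equation}
as well as the metric $\gamma(\tau,\tau)=|A\tau|^2$ on $\Sigma$, with inverse
$(\gamma^{ij})$. Note that $N=\nu_\Gamma\circ\Theta$ and
$\kappa=(\Phi_t'(X)\nu|m)$. The new unknowns $v,q$ are defined by
\[
u\circ\Theta=b\circ\Theta+Pv,\qquad \pi\circ\Theta=q.
\]
By the Piola identity, $\dv u=0$ is equivalent to $\dv v=0$. We abbreviate
\[
w=(v,\eta,\nabla\eta),\qquad w_*=(0,\eta_*,\nabla\eta_*).
\]
The affine map $z\mapsto w$ is bounded from $\EE(a)$ to $\XX(a)$. There is
$\delta_0>0$, independent of $b$, such that $\Theta$ is a diffeomorphism and
$\kappa>0$ if $|w-w_*|_\infty\le\delta_0$ and $a|b'|_\infty\le1/2$. These two
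restrictions are understood from now on.

We have $\partial_t\Theta=b\circ X+\Phi_t'(X)\Ext(\nu\,\partial_th)$. So the
kinematic condition $(\partial_t\Theta-u\circ\Theta|m)=0$ reads
\begin{equation}\label{kin}
\partial_th=Q(t,x,w):=\kappa^{-1}\big[(v|\nu)+(b\circ\Theta-b\circ X|m)\big].
\end{equation}
With covariant derivatives $\nabla_i$ on $\Sigma$, we also have
\begin{equation}\label{chain}
\begin{gathered}
u'\circ\Theta=b'\circ\Theta+(Pv)'A^{-1},\qquad
H_\Gamma\circ\Theta=\gamma^{ij}(\nabla_i\nabla_j\Theta|N),\\
(\partial_tu)\circ\Theta=\partial_t(Pv)-(Pv)'A^{-1}\partial_t\Theta .
\end{gathered}
\end{equation}
In the factor $\partial_t\Theta$ we replace $\partial_th$ by $Q$. We multiply
the momentum equation by $A^{\sf T}$, and we split the stress condition by
applying $\cP_\Sigma A^{\sf T}$, whose kernel is $\R N$, and $(\cdot|N)$. Then
\eqref{NS} becomes $F(z)=0$, where
\begin{equation}\label{F}
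\begin{aligned}
F_1(z)&=c_1(t,x,w)(\partial_tw,\nabla^2w)+\nabla q+R_1(w),\\
F_2(z)&=\jump{c_2(t,x,w)\nabla w}+R_2(w),\\
F_3(z)&=\jump q+\jump{c_3(t,x,w)\nabla w}
        -\sigma\beta\gamma^{ij}\nabla_i\nabla_jh+R_3(w),\\
F_4(z)&=\partial_th-Q(t,x,w).
\end{aligned}
\end{equation}
Only the following properties are needed; they can be read off from \eqref{kin}
and \eqref{chain}.
\begin{itemize}
\item[(F1)] The linear maps $c_i$ and the functions $\beta\gamma^{ij}$, $Q$ are
smooth in $(t,x,w)$ in each phase. At $t=0$ they do not depend on $b$. If $b=0$,
then $F$ is autonomous.
\item[(F2)] $R_2$ and $R_3$ are smooth functions of $(t,x,w)$. The term $R_1$ is
a smooth function of $(t,x,w,\nabla w)$ in each phase, plus such a function
times $\Ext(Q\nu)$. So each $R_i$ is a smooth map from $\YY(a)$ to the $i$-th
factor of $\FF(a)$. On bounded sets, $R_i$ and $R_i'$ are bounded uniformly in
$a$.
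\item[(F3)] In the terms with $c_i$, all derivatives of $(\eta,\nabla\eta)$
carry a factor $v$. Moreover, $Q(0,x,w)=(v|\nu)/\kappa$.
\end{itemize}

\begin{lemma}\label{equiv}
Within a chart, the solutions of \eqref{NS} on $[0,a]$ correspond to the zeros
of $F$ in $\EE(a)$. They satisfy $(u(t),\Gamma(t))\in\cPM$ for all $t$.
\end{lemma}

\begin{proof}
Consider a solution. By \eqref{change}, its height $h$ in the chart belongs to
$L_p(W^{2+s}_p)\cap L_\infty(W^{3-2/p}_p)$. The kinematic condition
$\kappa\partial_th=(u\circ\Theta-b\circ X|m)$ gives
$\partial_th\in L_p(W^{1+s}_p)\cap L_\infty(W^1_\infty)$. Hence $h\in\HH(a)$,
and $\partial_t\Theta$, $\nabla\Theta$, $\nabla^2\Theta$ are bounded. Therefore
$u\circ\Theta$, $b\circ\Theta$ and $P^{\pm1}$ lie in the algebra $\XX(a)$, and
$z\in\EE(a)$. The converse is obtained in the same way. The last claim holds
because $F_2(z)$ is continuous in time.
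\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linear Problem}\label{sect-lin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section all coefficients are evaluated at $t=0$, $w=w_*$. Thus
$A=X_*'\in C^1(\bar\Omega)$ equals $I$ near $\partial\Omega$, and
$\kappa\in C^2(\Sigma)$. Set $Dv=Pv'A^{-1}$ and $T(v)=\mu(Dv+[Dv]^{\sf T})$. By
(F3), the principal part of \eqref{F} is the operator $L$ with components
\begin{align*}
L_1z&=B(\rho\partial_tv-\mu a^{ij}\partial_i\partial_jv)+\nabla q,\\
L_2z&=\cP_\Sigma A^{\sf T}\jump{T(v)}N,\\
L_3z&=\jump q-(\jump{T(v)}N|N)-\sigma\beta\gamma^{ij}\nabla_i\nabla_jh,\\
L_4z&=\partial_th-(v|\nu)/\kappa .
\end{align*}
It does not depend on $b$. For $A=I$, $\kappa=1$ it is the two-phase Stokes
operator with surface tension.

\begin{theorem}\label{linear}
There are $a_0,C>0$ such that $L:{}_0\EE(a)\to{}_0\FF(a)$ is an isomorphism with
$|L^{-1}|\le C$ for all $a\le a_0$.
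\end{theorem}

An operator with this property will be called \emph{uniformly invertible}. The
only smoothing property that we need is an immediate consequence.

\begin{corollary}\label{smoothing}
Let $a\le a_0$. If $z_k\rightharpoonup0$ in $\EE(a)$ and $Lz_k\to0$ in $\FF(a)$,
then $z_k(a)\to0$ in $Z$.
\end{corollary}

\begin{proof}
We have $tz_k\in{}_0\EE(a)$ and $L(tz_k)=tLz_k+(\rho Bv_k,0,0,h_k)$. The last
term tends to $0$ in $\FF(a)$ by the Aubin-Lions lemma. Hence $tz_k\to0$ in
$\EE(a)$.
\end{proof}

The proof of Theorem \ref{linear} fills the next two subsections. It uses the
following known results.
\begin{itemize}
\item[(A)] \emph{Flat interface} \cite[Theorem 5.1]{PS10}. Replace $\Omega$ by
$\R^n$ and $\Sigma$ by a hyperplane, and let $A=I$, $\kappa=1$. If
$g\in{}_0\FF(a)$, $g_3\in\GG(a)$ and $g_4\in W^{1-1/2p}_p(J;L_p)$, then $Lz=g$
has exactly one solution $z\in{}_0\EE(a)$ with $\jump q\in\GG(a)$ and
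$h\in W^{2-1/2p}_p(J;L_p)$. It depends continuously on $g$.
\item[(B)] \emph{One-phase Stokes problem} \cite{GS}. For constant $\rho,\mu$
and $f\in L_p(J\times\Omega)^n$, the problem
$\rho\partial_tv-\mu\Delta v+\nabla q=f$, $\dv v=0$, $v|_{\partial\Omega}=0$,
$v(0)=0$ has a unique solution with
$|\partial_tv|_{L_p}+|v|_{L_p(H^2_p)}+|\nabla q|_{L_p}\le C|f|_{L_p}$.
\item[(C)] \emph{Stationary Stokes problem} \cite{AG}, \cite[Section IV.6]{Ga}.
Let $1<r<\infty$, $k\in\{0,1\}$, $f\in H^{k-1}_r(\Omega)^n$, and let
$g\in H^k_r(\Omega)$ have mean zero. Then $-\Delta y+\nabla\pi=f$, $\dv y=g$,
$y|_{\partial\Omega}=0$ has a unique solution in
$H^{k+1}_r(\Omega)^n\times H^k_r(\Omega)/\R$, which depends continuously on
$(f,g)$. For $f=0$ we write $y=\cS g$.
\item[(D)] \emph{Piecewise regular coefficients} \cite{LV}. Let the matrix $M$
be symmetric, uniformly positive definite, and of class $C^1$ up to $\Sigma$
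from either side. If $q\in H^1_2(\Omega)$ solves $\dv(M\nabla q)=\dv f$ with
$f\in C^1$, then $\nabla q$ is locally bounded in $\Omega$.
\end{itemize}

Below, constants are independent of $a$, and $o(1)$ tends to zero as $a\to0$
when all other parameters are fixed. For $z\in{}_0\EE(a)$, the embeddings of
Section \ref{sect-tr} give
\begin{equation}\label{lot}
|v|_{\YY(a)}+|(v,h)|_{L_p(J;Z)}\le o(1)|z|_{\EE(a)}.
\end{equation}
So terms of lower order in $v$ or $h$ which are added to $L_1,L_2,L_3$ have
operator norm $o(1)$, if their coefficients are of class $C^1$ with compact
support.

We shall use one explicit approximate solution twice. Let
$\omega\in C^\infty_{c,\sigma}$, and let $q=q(x)$ satisfy $\nabla q\in L_p$,
$\jump q=0$. For $c\in L_p(J)$, extended by zero, put $\bar c(t)=\int_0^tc$. By
interpolation, $|\bar c|_{W^{s/2}_p(-1,a)}\le Ca^{1-s/2}|c|_{L_p}$. Therefore
\begin{equation}\label{explicit}
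\big|L(\bar c\,\omega,cq,0)-\big(c(\rho B\omega+\nabla q),0,0,0\big)\big|_{\FF(a)}
\le o(1)|c|_{L_p(J)}.
\end{equation}

\subsection{Model Problems}
The operator in (A) is uniformly invertible. Indeed, given $g\in{}_0\FF(1)$, let
$\Lambda=(1-\Delta_\Sigma)^{1/2}$, and let $h^0\in\HH(1)$ solve the parabolic
equation $\partial_th^0+\Lambda h^0=g_4$, $h^0(0)=0$. Choose
$q^0\in L_p(J;H^1_p(\R^n\setminus\Sigma))$ with
$\jump{q^0}=g_3+\sigma\Delta_\Sigma h^0$. Then (A) applies to
\[
g-L(0,q^0,h^0)=(g_1-\nabla q^0,g_2,0,\Lambda h^0).
\]
Data on $(0,a)$ are first extended to $(0,1)$, by reflection at $t=a$ and then
by zero. If $Lz=0$, the third and fourth equations give $\jump q\in\GG(a)$ and
$\partial_th\in W^{1-1/2p}_p(J;L_p)$, so that $z=0$ by (A).

The case of constant $A$ and $\kappa$ is reduced to this one by taking $Ax$ as
space variable and $(Pv,q,\beta h)$ as unknowns. Now add to these constants
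compactly supported perturbations of class $C^1$ and $C^2$, respectively, of
modulus at most $\varepsilon$. By \eqref{product} and \eqref{lot}, $L$ changes
in norm by at most $C\varepsilon+o(1)$. So it remains uniformly invertible if
$\varepsilon$ is small. We call such an operator a \emph{model} on $G=\R^n$. The
operator in (B) is called a model on $G=\Omega$; it has no interface.

Each point of $\bar\Omega$ has a neighbourhood $U$ in which $L$ agrees with a
model up to terms of lower order. Near $\partial\Omega$ we take (B). Near a
point of $\Sigma$ we flatten $\Sigma$ by a smooth map $\psi$ with $\det\psi'=1$,
and write $v\circ\psi=\psi'\tilde v$. This preserves the divergence. After
multiplication of $L_1$ by $\psi'^{\sf T}$, and of $L_2$ by the tangential part
of $\psi'^{\sf T}$, the principal part has the same form as before, with
$A\psi'$ and $\kappa|\psi'^{-\sf T}e_n|$ in place of $A$ and $\kappa$. It
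remains to cut off the oscillation of these coefficients outside a small ball.
At all other points we only cut off, and we choose a hyperplane which misses the
ball. Changes of coordinates are suppressed in the notation.

\begin{lemma}\label{pressure}
Let $\tilde L$ be the model which belongs to $U$, and let $\chi$ be a smooth
function on $\bar\Omega$ with support in $U$. For each $\varepsilon>0$ there is
$C_\varepsilon$ such that
\[
|q|_{L_p(J\times U)}+|\cS(\nabla\chi|v)|_{\XX(a)}
\le(\varepsilon+o(1))|z|_{\EE(a)}+C_\varepsilon|\tilde L_1z|_{L_p(J;H^{-1}_p(G))}
\]
for all $z$ in the space ${}_0\EE(a)$ over $G$ with $\tilde L_3z=0$ and
$\int_Uq\,dx=0$.
\end{lemma}

\begin{proof}
Consider the pairs $(\omega,q)$ of functions of $x$ with
$\omega\in L_{p,\sigma}(G)$, $\nabla q\in L_p(G\setminus\Sigma)$,
$\jump q\in L_p(\Sigma)$ and $\int_Uq=0$. They form a reflexive Banach space. On
this space,
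\[
\mathcal K(\omega,q)=(q|_U,\cS(\nabla\chi|\omega))\in L_p(U)\times L_p(\Omega)^n
\]
is compact, by (C) and Rellich's theorem. The bounded operator
\[
\mathcal T(\omega,q)=(\rho B\omega+\nabla q,\jump q)
\in H^{-1}_p(G\setminus\Sigma)^n\times L_p(\Sigma)
\]
is injective. To see this, apply the uniform bound for $\tilde L^{-1}$ to
\eqref{explicit} with $c=1$, divide by $a^{1/p}$, and let $a\to0$. This gives
$|\omega|_{L_p}\le C|\rho B\omega+\nabla q|_{L_p}$ whenever $\jump q=0$, first
for $\omega\in C^\infty_{c,\sigma}$ and then for all $\omega$ by density.

Ehrling's lemma now yields
$|\mathcal K\xi|\le\varepsilon|\xi|+C_\varepsilon|\mathcal T\xi|$. In fact,
otherwise there would be a bounded sequence with $\mathcal T\xi_k\to0$ and
$|\mathcal K\xi_k|\ge\varepsilon$, although $\xi_k\rightharpoonup0$. We apply
this inequality to $\xi=(\partial_tv(t),q(t))$. The first and the third equation
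show that
\[
|\mathcal T\xi|\le|\tilde L_1z(t)|_{H^{-1}_p(G)}+C|z(t)|_Z .
\]
Moreover, $|\cS(\nabla\chi|v(t))|_{H^2_p}\le C|z(t)|_Z$ by (C). Take $L_p$-norms
in time and use \eqref{lot}.
\end{proof}

\subsection{Bounded Domains}
We complete the proof of Theorem \ref{linear} in three steps.

\medskip\noindent
{\bf Step 1.} Let $g\in{}_0\FF(a)$. Subtracting a pressure with jump $g_3$, we
may assume that $g_3=0$. Cover $\bar\Omega$ by finitely many of the above sets
$U_k$. Choose a subordinate partition of unity $(\varphi_k)$, and cut-off
functions $\chi_k$ supported in $U_k$ with $\chi_k\varphi_k=\varphi_k$. Let
$(v_k,q_k,h_k)$ solve the $k$-th model problem with data $\varphi_kg$,
normalized by $\int_{U_k}q_k=0$. Then
\[
\cR g=\sum_k\big(\chi_kv_k-\cS(\nabla\chi_k|v_k),\ \chi_kq_k,\ \chi_kh_k\big)
\]
belongs to ${}_0\EE(a)$, and $|\cR g|\le C|g|$. The error $L\cR g-g$ consists of
terms of lower order in $(v_k,h_k)$, of the terms $q_k\nabla\chi_k$, and of $L$
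applied to the corrections $\cS(\nabla\chi_k|v_k)$. Hence \eqref{lot} and Lemma
\ref{pressure} give, for each $\varepsilon>0$,
\begin{equation}\label{error}
|L\cR g-g|_{\FF(a)}\le(\varepsilon+o(1))|g|_{\FF(a)}
+C_\varepsilon|g_1|_{L_p(J;H^{-1}_p(\Omega))}.
\end{equation}

\medskip\noindent
{\bf Step 2.} To make the last term small, we split off a finite-dimensional
part of $g_1$. The fields $\rho B\omega+\nabla q$ with
$\omega\in C^\infty_{c,\sigma}(\Omega)$ and $q\in H^1_p(\Omega)$ are dense in
$L_p(\Omega)^n$. Indeed, for $f\in C^\infty_c(\Omega\setminus\Sigma)^n$ the
Lax-Milgram lemma provides $q\in H^1_2(\Omega)$ such that
$\omega=(\rho B)^{-1}(f-\nabla q)$ annihilates all gradients. Near
$\partial\Omega$ the function $q$ is harmonic with zero Neumann data. Together
with (D), this shows that $\nabla q$ is bounded. Thus
$\omega\in L_{p,\sigma}(\Omega)$, and density follows.

The operators of averaging over the cells of a partition of $\Omega$ are
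symmetric contractions of finite rank. As the mesh tends to zero they converge
to $I$ strongly in $L_{p'}$, hence uniformly on the unit ball of $H^1_{p',0}$.
Replace the indicator functions of the cells by nearby elements of the dense
set. For each $\delta>0$ this gives a finite sum
\[
\Pi f=\sum_i\ell_i(f)(\rho B\omega_i+\nabla q_i),\qquad
|\Pi|_{L_p\to L_p}\le2,\qquad |I-\Pi|_{L_p\to H^{-1}_p}\le\delta,
\]
with bounded functionals $\ell_i$. We treat $(\Pi g_1,0,0,0)$ by
\eqref{explicit}, with $c=\ell_i(g_1(\cdot))$, and the rest of $g$ by $\cR$. By
\eqref{error}, the total error is at most
$C(\varepsilon+C_\varepsilon\delta+o(1))|g|$. Choosing first $\varepsilon$, then
$\delta$, and then $a_0$, we make it less than $|g|/2$. A Neumann series yields
a right inverse of $L$ which is bounded uniformly for $a\le a_0$.

\medskip\noindent
{\bf Step 3.} Finally, let $z\in{}_0\EE(a)$ and $Lz=0$. Since $\dv v=0$, the
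vector $\mu Pa^{ij}\partial_i\partial_jv$ equals the divergence of $T(v)$ in the
variable $X_*(x)$, up to $O(|\nabla v|)$. We test $L_1z=0$ with $v$ and
integrate by parts. By $L_2z=0$ and $L_3z=0$, the interface term is
$-\sigma\int_\Sigma\beta\gamma^{ij}\nabla_i\nabla_jh\,(v|\nu)$, and here
$(v|\nu)=\kappa\partial_th$. We integrate by parts on $\Sigma$ and use
$|\partial_th|_{L_2(\Sigma)}\le C|\nabla v|_{L_2}$. The result is
\[
\dot{\mathsf e}+c|T(v)|^2_{L_2}\le C|\nabla v|_{L_2}\mathsf e^{1/2},\qquad
\mathsf e=\int_\Omega\rho(Bv|v)
+\sigma\int_\Sigma\beta\kappa\gamma^{ij}\nabla_ih\nabla_jh .
\]
Korn's inequality for $(Pv)\circ X_*^{-1}$ gives
$|\nabla v|_{L_2}\le C(|T(v)|_{L_2}+|v|_{L_2})$. Hence
$\dot{\mathsf e}\le C\mathsf e$, so $v=0$. Then $h=0$, and $q$ is constant in
space. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
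We first extend initial values to solenoidal functions of time.

\begin{lemma}\label{extension}
For each $y=(v_0,h_0)\in Z$ there is $z^0\in\EE(1)$ with $z^0(0)=y$ and
$|z^0|_{\EE(1)}\le C|y|_Z$.
\end{lemma}

\begin{proof}
For $h_0$ this is the trace theorem, and we take $q^0=0$. Let
$\Omega_1,\Omega_2$ be the phases determined by $\Sigma$. Extend
$v_0|_{\Omega_2}$ to $V\in W^{2-2/p}_p(\Omega)^n$. Apply the Dirichlet heat
semigroup of $\Omega$ to $V$, and that of $\Omega_1$ to $v_0-V$. The sum is a
function $\tilde v\in\XX(1)\cap L_p(H^1_{p,0}(\Omega))$ with $\tilde v(0)=v_0$.
We put $v^0=\tilde v-\cS\dv\tilde v$. It suffices to show that $\cS\dv$, acting
on $H^1_{p,0}(\Omega)^n$, is bounded in the norms of $L_p(\Omega)$ and of
$H^2_p(\Omega\setminus\Sigma)$.

For $f\in L_{p'}$, let $\pi$ be the pressure in (C) with data $(f,0)$.
Integration by parts gives $(\cS\dv v|f)_\Omega=(v|\nabla\pi)_\Omega$, which
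proves the first bound. For $g=\dv v\in H^1_p(\Omega\setminus\Sigma)$, choose
$\psi\in H^3_p(\Omega_1)$ with $\psi=\partial_\nu\psi=0$ and
$\partial_\nu^2\psi=-\jump g$ on $\Sigma$, and extend it by zero. Then
$g-\Delta\psi\in H^1_p(\Omega)$ and $\cS g=\nabla\psi+\cS(g-\Delta\psi)$. So the
second bound follows from (C).
\end{proof}

Applying Theorem \ref{linear} to $z-z^0$, we obtain a constant $C_L$ with
\begin{equation}\label{apriori}
|z|_{\EE(a)}\le C_L\big(|Lz|_{\FF(a)}+|z(0)|_Z\big),\qquad
z\in\EE(a),\quad a\le a_0 .
\end{equation}
In the next lemma, $\dot w$ denotes the increment of $w$ caused by an increment
$\dot z$ of $z$.

\begin{lemma}\label{nonlinear}
The map $F$ is of class $C^1$ from its domain in $\EE(a)$ to $\FF(a)$. For
$|z|_{\EE(a)}\le r$ we have $|F(z)|_{\FF(a)}\le C(b,r)$ and
\[
|(F'(z)-L)\dot z|_{\FF(a)}
\le\big(C_0|w-w_*|_\infty+C_ba\big)|\dot z|_{\EE(a)}+C(b,r)|\dot w|_{\YY(a)}.
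\]
No constant depends on $a$, the constant $C_0$ is independent of $b$ and $r$,
and $C_b$ vanishes if $b=0$.
\end{lemma}

\begin{proof}
Smooth functions operate smoothly on the Banach algebras $\XX(a)$ and $\YY(a)$.
So the first two claims follow from (F1), (F2) and \eqref{product}. By (F3),
$(F'(z)-L)\dot z$ is a sum of terms
\[
[c(t,x,w)-c(0,x,w_*)]\,\partial\dot w,\qquad
[\partial_wc(t,x,w)\dot w]\,\partial w,\qquad R_i'(w)\dot w .
\]
Here $c$ is a leading coefficient in \eqref{F}, and $\partial w$ is the
derivative $\partial_tw$, $\nabla^2w$, $\nabla w$ or $\nabla_\Sigma^2h$ which it
multiplies. The fourth component is of the first kind, with $c=-\partial_wQ$ and
$\partial\dot w=\dot w$. By (F1), the first bracket is uniformly bounded by
$C_0|w-w_*|_\infty+C_ba$. Thus \eqref{product} gives the estimate for the terms
of the first kind. The other terms are bounded by $C(b,r)|\dot w|_{\YY(a)}$, by
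\eqref{product} and (F2).
\end{proof}

We call $y\in Z$ \emph{compatible} if, at $t=0$, it represents a point of
$\cPM$.

\begin{theorem}\label{local}
Given $\Sigma,h_*,\theta$, there is $\delta>0$ such that for all $b$ and $M$
there are $a,r,C>0$ with the following property. For each compatible $y$ with
$|y|_Z\le M$ and $|w(0)-w_*|_\infty\le\delta$, the problem $F(z)=0$, $z(0)=y$
has a solution $z[y]\in\EE(a)$, and
\begin{equation}\label{lip}
|z[y]|_{\EE(a)}\le r,\qquad |z[y]-z[\tilde y]|_{\EE(a)}\le C|y-\tilde y|_Z .
\end{equation}
For each $(u_0,\Gamma_0)\in\cPM$, problem \eqref{NS} has a unique solution on a
maximal interval $[0,t_*)$.
\end{theorem}

\begin{proof}
Let $\delta=\min\{\delta_0/3,\,1/(8C_0C_L)\}$, and let $z^0$ extend $y$ as in
Lemma \ref{extension}. For small $a$ we have $2C_L|F(z^0)|_{\FF(a)}\le r_0$ and
$|z^0|_{\EE(a)}\le r_0$, where $r_0$ depends only on $b$ and $M$. Put $r=2r_0$.
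Consider the convex set of all $z$ with $|z|_{\EE(a)}\le r$ and
$|w(0)-w_*|_\infty\le\delta$. On this set
$|w-w_*|_\infty\le\delta+C(r)a^{1/2}\le2\delta$ if $a$ is small. For
sufficiently small $a$, Lemma \ref{nonlinear} and \eqref{small} give there
\begin{equation}\label{contraction}
|F(z)-F(\tilde z)-L(z-\tilde z)|_{\FF(a)}
\le\frac1{2C_L}|z-\tilde z|_{\EE(a)}+C|z(0)-\tilde z(0)|_Z .
\end{equation}
As $y$ is compatible, $F(z^0+\zeta)\in{}_0\FF(a)$ for $\zeta\in{}_0\EE(a)$.
Hence $\zeta\mapsto\zeta-L^{-1}F(z^0+\zeta)$ is a contraction of the closed ball
of radius $r_0$ in ${}_0\EE(a)$. Its fixed point gives $z[y]$, and \eqref{lip}
follows from \eqref{apriori} and \eqref{contraction}.

Given $(u_0,\Gamma_0)\in\cPM$, take $\Gamma_*=\Gamma_0$. Since
$H^1_p(\Omega)\hookrightarrow C(\bar\Omega)$, we can choose $b$ with
$|u_0-b|_\infty$ so small that $|v_0|_\infty\le\delta$. This proves local
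existence. By Lemma \ref{equiv}, two solutions with this initial value are zeros
of $F$ for a short time. By \eqref{apriori} and \eqref{contraction}, with larger
$r$ and smaller $a$, they agree near $t=0$. Uniqueness on the whole interval and
the existence of a maximal solution follow by continuation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy and Equilibria}\label{sect-en}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\cE$ be the set of pairs $(0,\Sigma)$, where $\Sigma$ bounds a ball whose
closure lies in $\Omega$. With the isoperimetric constant $c_n$ we define
\[
\Psi(u,\Gamma)=\frac12\int_\Omega\rho|u|^2\,dx
+\sigma\big(|\Gamma|-c_n|\Omega_1|^{(n-1)/n}\big).
\]
Then $\Psi\ge0$, and $\Psi=0$ on $\cE$.

\begin{proposition}\label{energy}
There is $c>0$ such that each solution satisfies
\begin{equation}\label{diss}
\Psi(t_1)-\Psi(t_2)\ge c\int_{t_1}^{t_2}|u(t)|^2_{L_2(\Omega)}\,dt,
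\qquad t_1<t_2 .
\end{equation}
A solution with $u=0$ is stationary and belongs to $\cE$.
\end{proposition}

\begin{proof}
The volume $|\Omega_1|$ is constant, and
$\frac{d}{dt}|\Gamma|=-\int_\Gamma H_\Gamma V_\Gamma$. The transport theorem and
the stress condition give
\[
\frac{d}{dt}\,\frac12\int_\Omega\rho|u|^2
=-2\int_\Omega\mu|E(u)|^2+\sigma\int_\Gamma H_\Gamma V_\Gamma .
\]
So \eqref{diss} follows from the inequalities of Korn and Poincar\'e. If $u=0$,
then $V_\Gamma=0$ and $\nabla\pi=0$, hence $\sigma H_\Gamma=\jump\pi$ is
constant. By Alexandrov's theorem \cite{Al}, a closed connected embedded
$C^2$-hypersurface of constant mean curvature is a sphere.
\end{proof}

Fix $(0,\Sigma)\in\cE$, with centre $x_0$ and radius $R$. We use the
\emph{spherical chart} $h_*=0$, $\theta=0$, $b=0$, and we fix $a$ according to
Theorem \ref{local} with $M=1$. For $\xi=(\xi_0,\xi')$ in a small closed ball
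around $0\in\R^{1+n}$, let $h_\xi$ be the height of the sphere with radius
$R+\xi_0$ and centre $x_0+\xi'$. The map $e(\xi)=(0,h_\xi)\in Z$ is smooth and
injective, and $e'(0)\xi=(0,\xi_0+(\xi'|\nu))$. By uniqueness, the solutions
$z[e(\xi)]$ are stationary. We put
\[
d(y)=\min_\xi|y-e(\xi)|_Z .
\]

\begin{lemma}\label{sphere}
{\rm(a)} $\Psi(y)\le Cd(y)^2$ for all small $y\in Z$.

{\rm(b)} The operator $F'(z[0])-L$ is compact. If $F'(z[0])(0,q,h)=0$, then
$(0,h(t))=e'(0)\xi$ for some $\xi\in\R^{1+n}$ and all $t$.
\end{lemma}

\begin{proof}
(a) The kinetic energy is at most $C|v|^2_{L_2}\le Cd(y)^2$. The isoperimetric
deficit is a smooth nonnegative function of $h$ near $0\in C^1(\Sigma)$. It
vanishes at $h_\xi$, hence so does its derivative. By Taylor's formula it is at
most $C|h-h_\xi|_{C^1}^2$.

(b) The linearization of the curvature at $\Sigma$ is
$\Delta_\Sigma+(n-1)/R^2$. All other terms in which $h$ enters nonlinearly
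vanish for $v=0$. Thus
\[
(F'(z[0])-L)(v,q,h)=\big(0,0,-\sigma(n-1)R^{-2}h,0\big),
\]
which is compact. If $(0,q,h)$ lies in the kernel of $F'(z[0])$, then
$\partial_th=0$ and $\nabla q=0$, so $\Delta_\Sigma h+(n-1)R^{-2}h$ is constant.
Hence $h$ is a constant plus a spherical harmonic of degree one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of Equilibria}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We stay in the spherical chart and write $y^+=z[y](a)$ for the state after one
time step. Comparing $z[y]$ with the nearest equilibrium by \eqref{lip}, we see
that small compatible $y$ satisfy
\begin{equation}\label{step}
d(y^+)+\sup_{0\le t\le a}|z[y](t)-y|_Z\le Cd(y).
\end{equation}

\begin{proposition}\label{key}
There are $\varepsilon_1,K>0$ such that
\[
d(y^+)^2\le\tfrac12d(y)^2+K\big(\Psi(y)-\Psi(y^+)\big)
\]
for all compatible $y$ with $|y|_Z\le\varepsilon_1$.
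\end{proposition}

\begin{proof}
Otherwise there are compatible $y_k\to0$ such that, with $d_k=d(y_k)$,
\begin{equation}\label{contra}
d(y_k^+)^2>\tfrac12d_k^2+k\big(\Psi(y_k)-\Psi(y_k^+)\big).
\end{equation}
By \eqref{step} we have $d_k>0$ and $\Psi(y_k)-\Psi(y_k^+)\le Cd_k^2/k$. Let
$e(\xi_k)$ be an equilibrium nearest to $y_k$, so that $\xi_k\to0$. By
\eqref{lip}, the functions
\[
\zeta_k=d_k^{-1}\big(z[y_k]-z[e(\xi_k)]\big)
\]
are bounded in $\EE(a)$. Passing to a subsequence, we have
$\zeta_k\rightharpoonup\zeta$. By \eqref{diss}, the velocity component of
$\zeta_k$ tends to zero in $L_2(J\times\Omega)$. Hence $\zeta=(0,q,h)$.

Both $z[y_k]$ and $z[e(\xi_k)]$ are zeros of $F$, and both tend to $z[0]$. As
$F$ is of class $C^1$, it follows that $F'(z[0])\zeta_k\to0$ in $\FF(a)$. In
particular $F'(z[0])\zeta=0$. Lemma \ref{sphere}(b) now shows that
$\zeta(a)=e'(0)\xi$ for some $\xi$, and that $L(\zeta_k-\zeta)\to0$. By
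Corollary \ref{smoothing}, $\zeta_k(a)\to e'(0)\xi$ in $Z$. Therefore, as
$k\to\infty$,
\[
y_k^+=e(\xi_k)+d_ke'(0)\xi+o(d_k)=e(\xi_k+d_k\xi)+o(d_k).
\]
So $d(y_k^+)=o(d_k)$, which contradicts \eqref{contra}.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{stability}
Let $p>n+2$ and $(0,\Sigma)\in\cE$. For each $\varepsilon>0$ there is $\delta>0$
such that the following holds. If $(u_0,\Gamma_0)\in\cPM$ and
\[
|u_0|_{W^{2-2/p}_p(\Omega\setminus\Gamma_0)}+\dist(\Gamma_0,\Sigma)\le\delta,
\]
then the unique solution of \eqref{NS} is global, and
\[
|u(t)|_{W^{2-2/p}_p(\Omega\setminus\Gamma(t))}+\dist(\Gamma(t),\Sigma)
\le\varepsilon,\qquad t\ge0 .
\]
Moreover, there is $(0,\Sigma_\infty)\in\cE$ such that, with constants
$C,\omega>0$,
\[
|u(t)|_{W^{2-2/p}_p(\Omega\setminus\Gamma(t))}+\dist(\Gamma(t),\Sigma_\infty)
\le Ce^{-\omega t},\qquad t\ge0 .
\]
\end{theorem}

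\begin{proof}
Let $W=d^2+K\Psi$. Decreasing $\varepsilon_1$, we have $d^2\le W\le C_1d^2$ for
$|y|_Z\le\varepsilon_1$, by Lemma \ref{sphere}(a). For such compatible $y$,
Proposition \ref{key} gives
\[
W(y^+)\le W(y)-\tfrac12d(y)^2\le\lambda^2W(y),\qquad
\lambda^2=1-\frac1{2C_1}<1 .
\]
Let $y(t)$ represent the solution, and suppose that it exists up to time $ka$
with $|y(ia)|_Z\le\varepsilon_1$ for $0\le i\le k$. Then it exists up to time
$(k+1)a$, and \eqref{step} yields
\[
|y(t)-y(ia)|_Z\le Cd(y(ia))\le C\lambda^i|y(0)|_Z,\qquad
ia\le t\le(i+1)a,\quad i\le k .
\]
Summation gives $|y(t)|_Z\le C_2|y(0)|_Z$ on $[0,(k+1)a]$, with $C_2$
independent of $k$. If $C_2|y(0)|_Z\le\varepsilon_1$, these estimates hold for
all $k$ by induction. Hence $y(t)$ is global, stays small, and converges
exponentially to a point with $d=0$, that is, to some $e(\xi)$.

For small $y$, the $W^{2-2/p}_p$-norms of $u$ and $v$ are uniformly equivalent,
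since $\Theta^{\pm1}$ are bounded in $C^2$ and $P^{\pm1}$ in $W^{2-1/p}_p$.
Together with \eqref{change2}, this proves the theorem with
$\Sigma_\infty=\Sigma_{h_\xi}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global Solutions and Their Convergence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The second main result concerns solutions of arbitrary size.

\begin{theorem}\label{convergence}
Let $p>n+2$, and let $(u,\Gamma)$ be a solution of \eqref{NS} with maximal
interval $[0,t_*)$. Suppose that there are $M,r>0$ such that for all $t<t_*$
\begin{itemize}
\item[(i)] $|u(t)|_{W^{2-2/p}_p(\Omega\setminus\Gamma(t))}
+|\Gamma(t)|_{W^{3-2/p}_p}\le M$;
\item[(ii)] $\Gamma(t)$ satisfies the ball condition with radius $r$.
\end{itemize}
Then $t_*=\infty$, and the solution converges in $\cPM$ to some
$(0,\Sigma_\infty)\in\cE$, that is,
\[
|u(t)|_{W^{2-2/p}_p(\Omega\setminus\Gamma(t))}+\dist(\Gamma(t),\Sigma_\infty)\to0 .
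\]
The rate is exponential. Conversely, each global solution which converges in
$\cPM$ to a point of $\cE$ satisfies {\rm(i)} and {\rm(ii)}.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $t_k\uparrow t_*$. By (i), (ii) and the Arzel\`a-Ascoli
theorem, we may assume that $\Gamma(t_k)$ converges in $C^2$ to an interface
$\Gamma_*=\Sigma_{h_*}$ of class $W^{3-2/p}_p$, and that $u(t_k)$ converges
uniformly to some $u_*\in H^1_{p,0,\sigma}(\Omega)$. Choose $\theta$, then
$\delta$ as in Theorem \ref{local}, and then $b$ with $|u_*-b|_\infty$
sufficiently small. For large $k$, the states $y_k$ which represent
$(u(t_k),\Gamma(t_k))$ in this chart satisfy $|w_k(0)-w_*|_\infty\le\delta$. By
(i) they are bounded in $Z$. Theorem \ref{local} therefore continues the
solution to $[t_k,t_k+a]$, with $a$ independent of $k$. This proves
$t_*=\infty$.

\medskip\noindent
{\bf Step 2.} The functions $z_k=z[y_k]$ are bounded in $\EE(a)$. So we may
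assume that $z_k\rightharpoonup z$ in $\EE(a)$ and $w_k\to w$ in $\YY(a)$. Since
\eqref{F} is affine in $q$ and in the highest derivatives, we obtain $F(z)=0$.
By \eqref{diss} and $\Psi\ge0$ we have
$\int_{t_k}^{t_k+a}|u|_{L_2}^2\,dt\to0$. Hence $z$ represents a solution with
zero velocity which starts at $(u_*,\Gamma_*)$. By Proposition \ref{energy},
$(u_*,\Gamma_*)\in\cE$.

\medskip\noindent
{\bf Step 3.} We repeat these two steps in the spherical chart at $\Gamma_*$,
which is possible because $u_*=0$. Now the limit is $z=z[0]$, and $w_k\to w_*=0$
in $\YY(a)$. Since $F(z_k)=F(z)=0$, Lemma \ref{nonlinear} gives
\[
|L(z_k-z)|_{\FF(a)}\le C_0|w_k|_\infty|z_k-z|_{\EE(a)}+C|w_k|_{\YY(a)}\to0 .
\]
By Corollary \ref{smoothing}, $z_k(a)\to0$ in $Z$. So for large $k$, Theorem
\ref{stability} applies with initial time $t_k+a$. It yields exponential
convergence to an equilibrium.

\medskip\noindent
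{\bf Step 4.} For the converse, note that in any chart (i) and (ii) hold locally
uniformly with respect to $(t,y)\in[0,a]\times Z$. A compact time interval is
covered by finitely many charts, and in each of them the solution is a
continuous curve in $Z$. For large $t$ the solution stays near $0\in Z$ in the
spherical chart at its limit. Hence (i) and (ii) hold on $[0,\infty)$.
\end{proof}

\end{document}
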